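\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\begin{document}
\title{Spherical Pythagorean quadruples by hand, \\ and vanishing sums of four cosines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kolpakov and Robins classified the rational Pythagorean quadruples that occur as dihedral angles of a spherical tetrahedron, using a theorem of Conway and Jones and a computer search. We give a short proof that needs neither: its only arithmetic input is the degree of a cyclotomic field. The proof also corrects the classification. Their $59$ quadruples and $42$ families form a complete list only after one parameter range is enlarged, and the list then reduces to $57$ sporadic quadruples and $6$ families.
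\end{abstract}

\section{Introduction}\label{section:intro}

A \textit{spherical tetrahedron} is the part of the unit sphere $\mathbb{S}^3\subset\mathbb{R}^4$ cut out by four half-spaces through the origin with linearly independent normals. Number its faces $1,2,3,4$. It is \textit{$\mathbb{Z}_2$-symmetric with angles $(p,q,r,s)$} if the pairs of faces $13$ and $24$ meet at the dihedral angle $p$, the pairs $14$ and $23$ at $q$, the pair $12$ at $r$, and the pair $34$ at $s$. Renumbering the faces exchanges $p$ with $q$, or $r$ with $s$, and we always count quadruples up to these two exchanges.

Following Kolpakov and Robins \cite{KR}, we call $(p,q,r,s)\in(0,\pi)^4$ a \textit{Pythagorean quadruple} if
\begin{equation}\label{eq:quadruple}
\cos p\,\cos q+\cos\frac{r+s}{2}\,\cos\frac{r-s}{2}=0.
\end{equation}
We call it \textit{geometric} if a $\mathbb{Z}_2$-symmetric tetrahedron with these angles exists. An angle is \textit{rational} if it lies in $\pi\mathbb{Q}$, and a quadruple is rational if its entries are. A rational geometric Pythagorean quadruple gives a tetrahedron with volume in $\pi^2\mathbb{Q}$. Cheeger and Simons \cite{CS} asked whether rational dihedral angles always force such a volume, and this motivates the following question from \cite{KR}.

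\begin{quest}
Which rational Pythagorean quadruples are geometric?
\end{quest}

\begin{teo}\label{thm:main}
The rational geometric Pythagorean quadruples are the members of the following six families, with $t,u\in\pi\mathbb{Q}$,
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
F_0: & \left(u,\ \frac{\pi}{2},\ t,\ \pi-t\right), & |u-\frac{\pi}{2}|+|t-\frac{\pi}{2}|<\frac{\pi}{2},\\
F_1: & \left(t,\ \frac{2\pi}{3},\ t,\ \frac{\pi}{2}\right), & \frac{\pi}{6}<t<\frac{5\pi}{6},\\
F_2: & \left(\pi-t,\ \frac{\pi}{3},\ t,\ \frac{\pi}{2}\right), & \frac{\pi}{6}<t<\frac{5\pi}{6},\\
F_3: & \left(\frac{\pi}{4}+\frac{t}{2},\ \frac{\pi}{4}-\frac{t}{2},\ \frac{2\pi}{3}+t,\ \frac{2\pi}{3}-t\right), & |t|<\frac{\pi}{6},\\
F_4: & \left(\frac{3\pi}{4}+\frac{t}{2},\ \frac{3\pi}{4}-\frac{t}{2},\ \frac{2\pi}{3}+t,\ \frac{2\pi}{3}-t\right),\quad & |t|<\frac{\pi}{6},\\
F_5: & \left(\frac{3\pi}{4}+\frac{t}{2},\ \frac{\pi}{4}+\frac{t}{2},\ \frac{\pi}{3}+t,\ \frac{\pi}{3}-t\right), & |t|<\frac{\pi}{6},
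\end{array}
\]
together with exactly $57$ sporadic quadruples outside these families, listed in Appendix A.
\end{teo}

The main theorem of \cite{KR} (Theorem 1.3 there; all numbering refers to the arXiv version) answers the question with $59$ sporadic quadruples and $42$ families. With the parameter ranges printed there, that answer is incomplete. For instance,
\[
\left(\tfrac{2\pi}{3},\tfrac{2\pi}{3},\tfrac{2\pi}{3},\tfrac{\pi}{2}\right)\in F_1
\]
is a geometric Pythagorean quadruple that appears in neither list. So the statement cannot be proved literally as printed, but a single change repairs it.

\begin{cor}\label{cor:KR}
Enlarge the range of family no.~9 of \cite{KR}, namely $(\frac{2\pi}{3},\frac{\pi}{3}+\tau,\frac{\pi}{3}+\tau,\frac{\pi}{2})$, from $0\le\tau\le\frac{\pi}{6}$ to $0\le\tau<\frac{\pi}{2}$. Then the rational geometric Pythagorean quadruples are exactly the $59$ quadruples of \cite{KR} and the rational geometric members of its $42$ families. Of the $59$, nos.~48 and 57 lie in the enlarged family, and the rest lie in none of the families.
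\end{cor}

The proof of Theorem~\ref{thm:main} occupies Section~\ref{section:quadruples}. The appendices are not needed for it. They match our list with that of \cite{KR}, which gives Corollary~\ref{cor:KR}.

As in \cite{KR}, we first rewrite \eqref{eq:quadruple} as a vanishing sum of four cosines. Kolpakov and Robins then quote \cite[Theorem 7]{CJ}, search through the possible angles by computer, and test the Gram matrix of each candidate. Here the Gram test becomes one inequality, which changes direction when the two pairs of cosines are exchanged. This lets us count the sporadic quadruples without testing any of them.

We also classify the vanishing sums of four cosines from scratch, in about a page. That classification is due to W{\l}odarski \cite{W}, after special cases by Gordan \cite{Gordan} and Crosby \cite{Crosby}; see also Myerson \cite{Myerson}. We know W{\l}odarski's work through Xue \cite[Theorem 2.10]{Xue}, who recently rederived the result from the table of minimal vanishing sums of roots of unity of Poonen and Rubinstein \cite{PR} and two of their lemmas on complex conjugation. Our basic tool, sorting the terms of a sum according to one prime, is classical \cite{Mann,CJ}, and the device of finding a class with a single term is that of \cite[Section 3]{PR}. The saving comes from using conjugation first. A class that differs from its conjugate has at most four terms, and it can vanish only in the two obvious families. We therefore need no decomposition into minimal sums, no table of them, and no reduction to square-free orders.

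The same calculations give Smith's list of spherical Pythagorean triples \cite{Smith}, at the end of Section~\ref{section:families}. In Section~\ref{section:splitting} they give the following sharper form of \cite[Theorem 1.5]{KR}, which rules out a finite decomposition into Coxeter tetrahedra. A \textit{Coxeter tetrahedron} is one whose dihedral angles all have the form $\pi/n$ with an integer $n\ge2$.

\begin{teo}\label{thm:coxeter}
Infinitely many spherical tetrahedra with rational dihedral angles and volume in $\pi^2\mathbb{Q}$ contain no Coxeter tetrahedron.
\end{teo}

\section{Pythagorean quadruples}\label{section:quadruples}

Multiplied by $2$, equation \eqref{eq:quadruple} reads
\begin{equation}\label{eq:four}
\cos(p+q)+\cos(p-q)+\cos r+\cos s=0.
\end{equation}
We shall use the identity
\begin{equation}\label{eq:identity}
zw-xy=-(z+x)(z+y)\qquad\text{whenever } x+y+z+w=0.
\end{equation}

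The first two cosines in \eqref{eq:four} nearly determine $p$ and $q$. Indeed, $\cos(p-q)-\cos(p+q)=2\sin p\sin q>0$. So if $0\le a<b\le\pi$ and $0<q\le p<\pi$, then $\{\cos(p-q),\cos(p+q)\}=\{\cos a,\cos b\}$ exactly when $p-q=a$ and $p+q\in\{b,2\pi-b\}$, that is, when
\begin{equation}\label{eq:recover}
(p,q)=\left(\tfrac{b+a}{2},\ \tfrac{b-a}{2}\right)\quad\text{or}\quad(p,q)=\left(\pi-\tfrac{b-a}{2},\ \pi-\tfrac{b+a}{2}\right).
\end{equation}
Both pairs lie in $(0,\pi)^2$. Each consists of the supplements of the other, and they coincide only if $b=\pi$.

\begin{prop}\label{prop:gram}
A Pythagorean quadruple is geometric if and only if
\[
D:=\cos r\cos s-\cos(p+q)\cos(p-q)>0,
\]
or equivalently $\cos(p+q)<-\cos r<\cos(p-q)$.
\end{prop}

\begin{proof}
The tetrahedron exists if and only if the prescribed Gram matrix of its outward unit normals,
\[
G=G(p,q,r,s)=\begin{pmatrix}
1&-\cos r&-\cos p&-\cos q\\
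-\cos r&1&-\cos q&-\cos p\\
-\cos p&-\cos q&1&-\cos s\\
-\cos q&-\cos p&-\cos s&1
\end{pmatrix},
\]
is positive definite. In the basis $(e_1\pm e_2)/\sqrt2$, $(e_3\pm e_4)/\sqrt2$, it splits into the two blocks
\[
G_\pm=\begin{pmatrix}1\mp\cos r&-(\cos p\pm\cos q)\\-(\cos p\pm\cos q)&1\mp\cos s\end{pmatrix},
\]
whose diagonal entries are positive. Since $\cos(p+q)\cos(p-q)=\cos^2p+\cos^2q-1$, we have
\[
\det G_\pm=D\mp(2\cos p\cos q+\cos r+\cos s)=D.
\]
This proves the first criterion, and \eqref{eq:identity} turns it into the second.
\end{proof}

A \textit{relation} is a multiset $X$ of four rational angles whose cosines add up to $0$. Within a relation we identify angles that have the same cosine. Replacing each angle $\theta$ by $\pi-\theta$ gives a relation $X'$, the \textit{supplement} of $X$.

\begin{teo}[W{\l}odarski \cite{W}]\label{thm:cosines}
The relations are the following:
\begin{itemize}
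\item[\rm I.] $\{\alpha,\pi-\alpha,\beta,\pi-\beta\}$, with $\alpha,\beta\in\pi\mathbb{Q}$;
\item[\rm II.] $\{\frac{\pi}{2},t,t+\frac{2\pi}{3},t-\frac{2\pi}{3}\}$, with $t\in\pi\mathbb{Q}$;
\item[\rm III.] the five multisets below and their supplements:
\begin{gather*}
X_1=\left\{\tfrac{\pi}{3},\tfrac{2\pi}{7},\tfrac{4\pi}{7},\tfrac{6\pi}{7}\right\},\quad
X_2=\left\{\tfrac{\pi}{3},\tfrac{\pi}{15},\tfrac{11\pi}{15},\tfrac{4\pi}{5}\right\},\quad
X_3=\left\{\tfrac{\pi}{3},\tfrac{2\pi}{5},\tfrac{7\pi}{15},\tfrac{13\pi}{15}\right\},\\
X_4=\left\{\tfrac{\pi}{3},\tfrac{\pi}{2},\tfrac{2\pi}{5},\tfrac{4\pi}{5}\right\},\quad
X_5=\left\{0,\tfrac{2\pi}{3},\tfrac{2\pi}{5},\tfrac{4\pi}{5}\right\}.
\end{gather*}
\end{itemize}
\end{teo}

Write $\mu_n$ for the group of $n$-th roots of unity. The proof rests on one standard consequence of the formula $[\mathbb{Q}(\mu_n):\mathbb{Q}]=\varphi(n)$.

\begin{lemma}\label{lemma:cyclotomic}
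Let $\ell$ be a prime not dividing $n$. Suppose that $\sum_\omega S(\omega)\,\omega=0$, where $\omega$ runs over the roots of unity of $\ell$-power order, and the coefficients $S(\omega)\in\mathbb{Q}(\mu_n)$ are almost all zero. Then $S$ is constant on each coset of $\mu_\ell$.
\end{lemma}

\begin{proof}
Choose a power $h$ of $\ell$ such that $S$ vanishes outside $\mu_{\ell h}$, and let $\xi$ generate $\mu_{\ell h}$. Over $\mathbb{Q}(\mu_n)$ the number $\xi$ has degree $\varphi(\ell hn)/\varphi(n)=(\ell-1)h$, so its minimal polynomial is $1+x^h+\dots+x^{(\ell-1)h}$. This divides $\sum_{0\le k<\ell h}S(\xi^k)x^k$, with a quotient of degree less than $h$. Hence $S(\xi^k)$ has period $h$ in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cosines}]
Let $X=\{\theta_1,\dots,\theta_4\}$ be a relation, and put $z_j=e^{i\theta_j}$. The eight \textit{terms} $z_1^{\pm1},\dots,z_4^{\pm1}$ are roots of unity with sum $0$. We start with an observation.
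\begin{itemize}
\item[$(*)$] \textit{If a non-empty set of terms with distinct indices $j$ has sum $0$, then $X$ is of type {\rm I} or {\rm II}.}
\end{itemize}
Indeed, two unit vectors are determined by their sum unless it is zero. So such a set is an opposite pair, an equilateral triple, or two opposite pairs. An opposite pair makes two cosines cancel, and then the other two cancel as well. An equilateral triple gives the angles $t$, $t\pm\frac{2\pi}{3}$, and then the fourth cosine is $0$.

\smallskip
\textit{Step 1: if the orders of the $z_j$ have no prime factor $\ell\ge5$, then $X$ is of type {\rm I} or {\rm II}.} (This is a case of the known structure of vanishing sums involving two primes, cf.\ \cite[Corollary 3.4]{LL}.)

Let $m(z)$ be the number of terms equal to $z$. Put $f(z)=m(z)-m(-z)$ and $\rho=e^{2\pi i/3}$. For each $\omega$ of $3$-power order, Lemma~\ref{lemma:cyclotomic} with $\ell=3$ gives
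\[
\sum_v\bigl(m(\rho\omega v)-m(\omega v)\bigr)\,v=0,
\]
where $v$ runs over the roots of unity of $2$-power order. By the lemma with $\ell=2$, the coefficients of $v$ and $-v$ agree. In other words, $f(\rho z)=f(z)$ for all $z$.

If $f=0$, the four cosines are symmetric about $0$, and $X$ is of type I. Otherwise $f(z)>0$ for some $z$, so $z,\rho z,\rho^2z$ all occur as terms. Their indices are distinct unless two of them are conjugate. In that case the third is $\pm1$, where $f$ is even. Then each of the three occurs at least twice, and we can again choose distinct indices. Now apply $(*)$.

\smallskip
\textit{Step 2: if $X$ is not of type {\rm I} or {\rm II}, then it is of type {\rm III}.}

By Step 1, some prime $\ell\ge5$ divides the order of some $z_j$. Write each term uniquely as $\omega v$, with $\omega$ of $\ell$-power order and $v$ of order prime to $\ell$. The terms with a given $\omega$ form the \textit{class} of $\omega$, and we let $S(\omega)$ be the sum of their factors $v$. By Lemma~\ref{lemma:cyclotomic}, $S$ is constant on cosets of $\mu_\ell$.

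Take any $\omega\ne1$ with a non-empty class; there is at least one. Since $\omega\neq\omega^{-1}$, the terms in this class have distinct indices, so $S(\omega)\ne0$ by $(*)$. Hence every element of $\omega\mu_\ell$ has a non-empty class, and by conjugation so has every element of $\omega^{-1}\mu_\ell$. As $2\ell>8$, these two cosets coincide, and so $\omega\in\mu_\ell$. Thus the eight terms fill exactly the $\ell$ classes indexed by $\mu_\ell$, and $S$ has the same value on all of them.

Conjugate classes have equal sizes, and the class of $1$ has even size. With $\zeta=e^{2\pi i/\ell}$, the sizes of the classes of $1,\zeta,\dots,\zeta^{(\ell-1)/2}$ can therefore only be
\[
(2,1,1,1)\ \text{ with }\ell=7,\qquad\text{or}\qquad(2,2,1),\ (2,1,2),\ (4,1,1)\ \text{ with }\ell=5.
\]
The common value of $S$ is real, because $S(1)$ is. It has modulus $1$, because some class has a single term. Replacing $X$ by its supplement negates all the factors $v$, so we may assume that this value is $1$. Then a class of size $1$ has $v=1$, and a class of size $2$ has $v=e^{\pm\pi i/3}$. The first three patterns thus give
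\[
\left\{\tfrac{\pi}{3},\tfrac{2\pi}{7},\tfrac{4\pi}{7},\tfrac{6\pi}{7}\right\}=X_1,\qquad
\left\{\tfrac{\pi}{3},\tfrac{2\pi}{5}\pm\tfrac{\pi}{3},\tfrac{4\pi}{5}\right\}=X_2,\qquad
\left\{\tfrac{\pi}{3},\tfrac{2\pi}{5},\tfrac{4\pi}{5}\pm\tfrac{\pi}{3}\right\}=X_3.
\]
In particular, a relation whose terms have orders prime to $5$ is of type I or II, or is $X_1$ or $X_1'$.

The last pattern gives $X=\{\alpha,\beta,\frac{2\pi}{5},\frac{4\pi}{5}\}$, where $\cos\alpha+\cos\beta=\frac12$ and $e^{i\alpha}$, $e^{i\beta}$ have orders prime to $5$. Then $\{\alpha,\beta,\frac{2\pi}{3},\frac{\pi}{2}\}$ is a relation to which the previous sentence on orders prime to $5$ applies. It contains $\frac\pi2$, so it is of type I or II. Accordingly $\{\alpha,\beta\}$ is $\{\frac\pi3,\frac\pi2\}$ or $\{0,\frac{2\pi}{3}\}$, and $X$ is $X_4$ or $X_5$.

\smallskip
Conversely, the multisets of types I and II are clearly relations. For each $X_k$ we have $S=1$ on $\mu_\ell$, so its eight terms add up to $\sum_{\omega\in\mu_\ell}\omega=0$.
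\end{proof}

By \eqref{eq:four}, a rational Pythagorean quadruple determines the relation $\{p+q,p-q,r,s\}$. To prove Theorem~\ref{thm:main}, it remains to find the geometric quadruples that belong to each relation.

\subsection{Relations of type III: $57$ sporadic instances}\label{section:sporadic}

The ten relations of type III are distinct. Each consists of four different angles in $[0,\pi]$, no two of which add up to $\pi$. In particular none is of type I. None is of type II either, since a relation of type II that contains $\frac\pi3$ or $\frac{2\pi}{3}$ has a repeated angle.

Fix one of the ten, and one of the three ways to split it into two pairs. One pair is to be $\{r,s\}$, and the other, say $a<b$, is to represent $p\mp q$. By \eqref{eq:identity},
\[
D=\cos r\cos s-\cos a\cos b=-(\cos r+\cos a)(\cos r+\cos b)\ne0.
\]
Exchanging the roles of the two pairs changes the sign of $D$, so exactly one of the two assignments has $D>0$. For that one, $-\cos r$ lies strictly between $\cos a$ and $\cos b$, and by symmetry so does $-\cos s$. Hence $0<r,s<\pi$.

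By \eqref{eq:recover} and Proposition~\ref{prop:gram}, the splitting therefore gives exactly two geometric quadruples if $b<\pi$, and exactly one if $b=\pi$. The latter happens precisely when the relation contains $\pi$, that is, for $X_5'$. The total is
\[
9\cdot3\cdot2+1\cdot3\cdot1=57.
\]

\subsection{Relations of types I and II: $6$ continuous families}\label{section:families}

Suppose that the relation of a geometric quadruple is of type I. By Proposition~\ref{prop:gram}, $\cos r$ cancels neither of $\cos(p\pm q)$, so it cancels $\cos s$. Thus $s=\pi-r$ and $\cos p\cos q=0$, and we may take $q=\frac\pi2$. For such quadruples the criterion reads $|\cos r|<\sin p$, which gives $F_0$.

Now suppose that the relation is of type II. Any of the angles $t$, $t\pm\frac{2\pi}{3}$ can serve as $t$. So we may assume that the two pairs $\{r,s\}$ and $\{p\pm q\}$ are $\{t,\frac\pi2\}$ and $\{t\pm\frac{2\pi}{3}\}$, in some order. The products of the cosines in the latter two pairs are $0$ and $\cos^2t-\frac34$. By \eqref{eq:recover}, it is enough to exhibit one solution $(p,q)$ in each case, since the other consists of its supplements.
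\begin{itemize}
\item[i.] Let $(r,s)=(t,\frac\pi2)$. Then $D=\frac34-\cos^2t$, which is positive exactly for $\frac\pi6<t<\frac{5\pi}{6}$. The pair $(p,q)=(t,\frac{2\pi}{3})$ gives $F_1$, and its supplements give $F_2$.
\item[ii.] Let $\{p\pm q\}=\{t,\frac\pi2\}$. Then $D=\cos^2t-\frac34$, which is positive exactly when $t$ is at distance less than $\frac\pi6$ from $0$ or from $\pi$, modulo $2\pi$.

In the first case take $|t|<\frac\pi6$, so that $\{r,s\}=\{\frac{2\pi}{3}\pm t\}$. The pair $(p,q)=(\frac\pi4+\frac t2,\frac\pi4-\frac t2)$ gives $F_3$, and its supplements give $F_4$.

In the second case write $\pi+t$ in place of $t$, with $|t|<\frac\pi6$, so that $\{r,s\}=\{\frac\pi3\pm t\}$. The pair $(p,q)=(\frac{3\pi}{4}+\frac t2,\frac\pi4+\frac t2)$ gives $F_5$, and its supplements give $F_5$ with parameter $-t$.
\end{itemize}
Conversely, each member of $F_0,\dots,F_5$ lies in $(0,\pi)^4$, has a relation of type I or II, and has $D>0$. It is therefore a geometric Pythagorean quadruple different from the $57$ above. This completes the proof of Theorem~\ref{thm:main}. \qed

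\medskip
The number $57$ does not depend on how the families are presented. Types I and II are closed conditions, so the sporadic quadruples are exactly the isolated points of the set of rational geometric Pythagorean quadruples.

For $r=s$, equation \eqref{eq:quadruple} becomes the equation $\cos p\cos q+\cos r=0$ of a spherical Pythagorean triple. Here $-\cos r$ is the mean of $\cos(p\pm q)$, so the quadruple is always geometric. It is not sporadic, since its relation has a repeated angle. The rational triples in $(0,\pi)^3$ are therefore $(u,\frac\pi2,\frac\pi2)$, $(\frac\pi4,\frac\pi4,\frac{2\pi}{3})$, $(\frac{3\pi}{4},\frac{3\pi}{4},\frac{2\pi}{3})$ and $(\frac{3\pi}{4},\frac\pi4,\frac\pi3)$, up to the order of $p$ and $q$. This is Smith's result \cite[Theorem 2]{Smith}.

\section{Volumes, and splitting into Coxeter tetrahedra}\label{section:splitting}

The next formulas are \cite[Propositions 2.1 and 2.2]{KR}, where they are deduced from \cite{KMP}. They supply the edge lengths and volumes of all the tetrahedra in Theorem~\ref{thm:main}. We derive them from the blocks $G_\pm$ and Schl\"afli's formula \cite{Milnor}: in a smooth family of spherical tetrahedra, $d\,\mathrm{Vol}=\frac12\sum_e l_e\,d\theta_e$, where $l_e$ and $\theta_e$ are the length and the dihedral angle of the edge $e$.

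\begin{prop}\label{prop:volume}
In the tetrahedron $T$ of a geometric Pythagorean quadruple, the edges with dihedral angles $p,q,r,s$ have lengths $p,q,\pi-r,\pi-s$ respectively, and
\[
\mathrm{Vol}\,T=\frac{p^2+q^2}{2}-\frac{(\pi-r)^2+(\pi-s)^2}{4}.
\]
\end{prop}

\begin{proof}
The vertices of $T$ point along the basis dual to the inward unit normals, and this basis has Gram matrix $G^{-1}$. Both blocks $G_\pm$ have determinant $D$, and inverting them gives $DG^{-1}=G(\pi-p,\pi-q,s,r)$. This matrix has unit diagonal, so its $(i,j)$ entry is the cosine of the distance between the vertices opposite to the faces $i$ and $j$. The edge joining these vertices lies on the other two faces, which gives the stated lengths.

By Proposition~\ref{prop:gram}, the geometric Pythagorean quadruples, rational or not, form a connected manifold: it is parametrised by $(p,q)\in(0,\pi)^2$ and $-\cos r\in(\cos(p+q),\cos(p-q))$. On it, Schl\"afli's formula reads
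\[
d\,\mathrm{Vol}=p\,dp+q\,dq+\tfrac12(\pi-r)\,dr+\tfrac12(\pi-s)\,ds.
\]
So the volume formula holds up to a constant. When all angles are right, both sides equal $\pi^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
We use the family $F_3$, which contains the example of \cite[Section 3]{KR}. The argument there bounds the diameter of a vertex link; we bound the diameter of the tetrahedron itself.

By Proposition~\ref{prop:volume}, the member $T_t$ of $F_3$ has volume $\frac{\pi^2}{144}-\frac{t^2}{4}$, and all its edges are shorter than $\frac\pi2$. Any two of its vertices thus have positive inner product, and hence so have any two of its points. A Coxeter tetrahedron with disconnected diagram has a block-diagonal Gram matrix, and so has two orthogonal vertices. It cannot lie in $T_t$. By Coxeter's classification \cite{Coxeter}, only five spherical Coxeter tetrahedra have connected diagrams, namely $A_4$, $B_4$, $D_4$, $F_4$ and $H_4$ in the usual notation. For all rational angles $t<\frac\pi6$ close enough to $\frac\pi6$, the volume of $T_t$ is smaller than the volume of each of them.
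\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CS} J.~Cheeger and J.~Simons, \textit{Differential characters and geometric invariants}, in: Geometry and Topology, Lecture Notes in Math. 1167, Springer, 1985, 50--80.

\bibitem{CJ} J.~H.~Conway and A.~J.~Jones, \textit{Trigonometric Diophantine equations (On vanishing sums of roots of unity)}, Acta Arith. 30 (1976), 229--240.

\bibitem{Coxeter} H.~S.~M.~Coxeter, \textit{Discrete groups generated by reflections}, Ann. of Math. (2) 35 (1934), 588--621.

\bibitem{Crosby} W.~J.~R.~Crosby, \textit{Solution to Problem 4136}, Amer. Math. Monthly 53 (1946), 103--107.

\bibitem{Gordan} P.~Gordan, \textit{Ueber endliche Gruppen linearer Transformationen einer Ver\"anderlichen}, Math. Ann. 12 (1877), 23--46.

\bibitem{KMP} A.~Kolpakov, A.~Mednykh and M.~Pashkevich, \textit{Volume formula for a $\mathbb{Z}_2$-symmetric spherical tetrahedron through its edge lengths}, Ark. Mat. 51 (2013), 99--123.

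\bibitem{KR} A.~Kolpakov and S.~Robins, \textit{Spherical tetrahedra with rational volume, and spherical Pythagorean triples}, Math. Comp. 89 (2020), 2031--2046; arXiv:1811.06598.

\bibitem{LL} T.~Y.~Lam and K.~H.~Leung, \textit{On vanishing sums of roots of unity}, J. Algebra 224 (2000), 91--109.

\bibitem{Mann} H.~B.~Mann, \textit{On linear relations between roots of unity}, Mathematika 12 (1965), 107--117.

\bibitem{Milnor} J.~Milnor, \textit{The Schl\"afli differential equality}, in: Collected Papers, Vol.~1, Publish or Perish, 1994.

\bibitem{Myerson} G.~Myerson, \textit{Rational products of sines of rational angles}, Aequationes Math. 45 (1993), 70--82.

\bibitem{PR} B.~Poonen and M.~Rubinstein, \textit{The number of intersection points made by the diagonals of a regular polygon}, SIAM J. Discrete Math. 11 (1998), 135--156.

\bibitem{Smith} W.~D.~Smith, \textit{Pythagorean triples, rational angles, and space-filling simplices}, unpublished manuscript.

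\bibitem{W} L.~W{\l}odarski, \textit{On the equation $\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+\cos\alpha_4=0$}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 12 (1969), 147--155.

\bibitem{Xue} Q.~Xue, \textit{On structured cosine sums and applications}, arXiv:2607.20907 (2026).

\end{thebibliography}

\section{Appendix A}

The table shows the quadruples of Section~\ref{section:sporadic} in units of $\pi$, with one entry for each splitting. Outside the last row, an entry $(p,q,r,s)$ stands for itself and for $(1-q,1-p,r,s)$. Next to it are the numbers of these two quadruples, in this order, in \cite[Appendix A]{KR}.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|ll|ll|ll}
X_1 & (\frac{25}{42},\frac{11}{42},\frac47,\frac27)&2,\,54 & (\frac47,\frac27,\frac47,\frac13)&26,\,17 & (\frac57,\frac17,\frac13,\frac27)&13,\,5\\
X_1' & (\frac27,\frac17,\frac57,\frac23)&52,\,8 & (\frac{17}{42},\frac{11}{42},\frac57,\frac37)&22,\,19 & (\frac37,\frac27,\frac23,\frac37)&38,\,32\\
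X_2 & (\frac15,\frac{2}{15},\frac45,\frac{11}{15})&18,\,31 & (\frac25,\frac13,\frac45,\frac13)&50,\,58 & (\frac{13}{30},\frac{11}{30},\frac{11}{15},\frac13)&9,\,6\\
X_2' & (\frac{17}{30},\frac{11}{30},\frac23,\frac{4}{15})&14,\,45 & (\frac35,\frac13,\frac23,\frac15)&43,\,41 & (\frac45,\frac{2}{15},\frac{4}{15},\frac15)&49,\,39\\
X_3 & (\frac35,\frac{4}{15},\frac{7}{15},\frac25)&33,\,53 & (\frac{19}{30},\frac{7}{30},\frac{7}{15},\frac13)&40,\,12 & (\frac23,\frac15,\frac25,\frac13)&15,\,44\\
X_3' & (\frac13,\frac15,\frac23,\frac35)&28,\,56 & (\frac{11}{30},\frac{7}{30},\frac23,\frac{8}{15})&29,\,24 & (\frac25,\frac{4}{15},\frac35,\frac{8}{15})&3,\,20\\
X_4 & (\frac{17}{30},\frac{7}{30},\frac12,\frac25)&23,\,21 & (\frac35,\frac15,\frac12,\frac13)&42,\,37 & (\frac{13}{20},\frac{3}{20},\frac25,\frac13)&59,\,36\\
X_4' & (\frac{7}{20},\frac{3}{20},\frac23,\frac35)&10,\,47 & (\frac25,\frac15,\frac23,\frac12)&4,\,11 & (\frac{13}{30},\frac{7}{30},\frac35,\frac12)&16,\,34\\
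X_5 & (\frac15,\frac15,\frac45,\frac23)&51,\,55 & (\frac13,\frac13,\frac45,\frac25)&25,\,7 & (\frac25,\frac25,\frac23,\frac25)&35,\,27\\
X_5' & (\frac35,\frac25,\frac35,\frac13)&30 & (\frac23,\frac13,\frac35,\frac15)&1 & (\frac45,\frac15,\frac13,\frac15)&46
\end{array}
\]
The two remaining entries of \cite[Appendix A]{KR} are no.~48, $(\frac45,\frac23,\frac45,\frac12)$, and no.~57, $(\frac{11}{15},\frac23,\frac{11}{15},\frac12)$. They are the members $t=\frac{4\pi}{5}$ and $t=\frac{11\pi}{15}$ of $F_1$.

\section{Appendix B}

Twenty of the $42$ families in \cite[Appendix B]{KR} are pieces of $F_1,\dots,F_5$, apart from non-geometric endpoints. Their parameter is denoted here by $\tau\in[0,\frac\pi6]$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c||c|c|c}
\text{nos.}&\text{family}&t&\text{nos.}&\text{family}&t\\ \hline
8,\,32&F_1&\frac\pi3-\tau & 15,\,29&F_2&\frac{2\pi}{3}+\tau\\
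9,\,21&F_1&\frac\pi3+\tau & 11,\,18&F_3&\pm\tau\\
19,\,31&F_2&\frac\pi3-\tau & 26,\,34&F_4&\pm\tau\\
5,\,28&F_2&\frac\pi3+\tau & 2,\,22&F_5&-\tau\\
7,\,27&F_2&\frac{2\pi}{3}-\tau & 16,\,17&F_5&\tau
\end{array}
\]
The other $22$ families have $\frac\pi2\in\{p,q\}$ and $r+s=\pi$, so their rational geometric members lie in $F_0$. Nos.~35 and 37 already cover $F_0$.

Thus the $42$ families cover all of $F_0,\dots,F_5$ except the part $\frac\pi2<t<\frac{5\pi}{6}$ of $F_1$. That part meets no other $F_k$: it has $p,q>\frac\pi2$, which excludes $F_0$, $F_2$, $F_3$ and $F_5$, and it has $s=\frac\pi2$, which excludes $F_4$. It is exactly what is added by letting $\tau$ run over $[0,\frac\pi2)$ in no.~9. Together with Theorem~\ref{thm:main} and Appendix A, this proves Corollary~\ref{cor:KR}.

\end{document}
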